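\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\calh}{\mathcal H}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}
\newcommand{\Var}{\operatorname{Var}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\std}{\stackrel{\mathcal D}{\rightarrow}}

\title{Non-ergodic max-stable space-time processes:\\ estimation from a single realisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Inference for a max-stable process observed once on a large grid has so far relied on ergodicity. Three standard models lack this property: the Brown-Resnick process with bounded variogram, the Schlather process and the extremal-$t$ process. We prove that pairwise likelihood estimation is inconsistent for them, but that one realisation nevertheless determines their dependence parameters at, or almost at, the parametric rate. For Schlather and extremal-$t$ processes observed at $n$ points we construct a $\sqrt n$-consistent and asymptotically mixed normal estimate. For Brown-Resnick processes we obtain the rate $n^{-1/2+o(1)}$, and show that the $o(1)$ cannot be removed in general. The marginal parameters, in contrast, cannot be estimated at any polynomial rate. We also give a test for spatial isotropy. The results cover both fixed and increasing spatial domains.
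\end{abstract}

\section{Introduction}\label{s1}

The Brown-Resnick process \cite{KSH}, the Schlather process \cite{Sch} and the extremal-$t$ process \cite{Opitz} are the standard max-stable models for spatial and space-time maxima (cf.\ Davison et al.\ \cite{DPR}). They are usually fitted by pairwise likelihood (Padoan et al.\ \cite{PRS}). With independent replicates at fixed locations, this costs a constant factor in variance compared with the full likelihood; see \cite{CHG,DEO,HSZ}. A space-time data set, however, is one realisation on a large grid. In this situation Davis et al.\ \cite{DKS} and Buhl and Kl\"uppelberg \cite{BK} establish consistency and asymptotic normality for Brown-Resnick processes with power variograms. Their proofs rest on mixing.

This leaves out the Schlather process, the extremal-$t$ process and all Brown-Resnick processes with bounded variogram. These processes are not even ergodic (Stoev \cite{Stoev}, Kabluchko and Schlather \cite{KS}), so averages over one realisation need not approach expectations. The usual response is to change the model; Huser and Davison \cite{HD}, for example, work with a version of the Schlather process truncated by random sets. To our knowledge, no consistent estimate from one realisation on a growing grid has been available for the three models themselves. The issue is close to the rainfall analysis of \cite{BK}: the confidence interval for the temporal exponent there reaches down to $0.018$, and exponent $0$ gives a bounded variogram.

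We show that ergodicity is not needed. Let $n$ be the number of grid points, and let the underlying Gaussian field have short memory.
\begin{itemize}
\item The pairwise likelihood estimate is inconsistent in all three models (Corollary~\ref{cor:pl}).
\item For the Brown-Resnick process, the variogram can be estimated with error $n^{-1/2+o(1)}$ (Theorem~\ref{th:BR}).
\item For the Schlather and extremal-$t$ processes, the correlations and the degrees of freedom can be estimated with error of order $n^{-1/2}$ and a mixed normal limit law (Theorem~\ref{th:T}).
\item The exponent $1/2$ is optimal, and for the Brown-Resnick process the exact rate $n^{-1/2}$ is in general unattainable. The marginal parameters admit no polynomial rate (Theorem~\ref{th:low}).
\end{itemize}
The correlations are estimated lag by lag, so any form of anisotropy is allowed, and their estimates do not use the marginal parameters. The sill of the variogram and the degrees of freedom require the marginal scale to be known, and we show that this is unavoidable.

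Our starting point is that the process becomes weakly dependent once we condition on the heights of its storms. This is the ergodic decomposition of the process; see Dombry and Kabluchko \cite{DK} for the general structure, and Mai \cite{Mai} for the resulting product formula in the exchangeable case. Hoang and Spodarev \cite{HS} condition on a series representation in a similar way for harmonisable sum-stable processes. The difficulty is that the heights form an infinite sequence of nuisance parameters. For the Brown-Resnick process we separate them from the dependence parameters through the complex zeros of the conditional distribution function. For the extremal-$t$ process we eliminate them by an exact integral identity. Single realisations under infill asymptotics pose a different problem, which is studied by Chenavier and Robert \cite{CR}.

Section~\ref{s2} introduces the models and their conditional limit theory. Section~\ref{s3} treats the pairwise likelihood. The new estimates are constructed in Section~\ref{s4}, and lower bounds are proved in Section~\ref{s5}. Section~\ref{s6} gives a subsampling procedure and a test for isotropy. One analytic lemma is deferred to the appendix.

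\section{Non-ergodic max-stable processes}\label{s2}

Let $W$ be a stationary Gaussian field on $\Z^d$ with standard normal margins and correlation function $\rho$. One coordinate may represent time. Let $W_1,W_2,\ldots$ be independent copies of $W$. Independently, let $\xi_1>\xi_2>\cdots$ be the points of a Poisson process on $(0,\infty)$ with intensity $\xi^{-2}d\xi$. For $\sigma,\nu>0$ we consider
\begin{align}
\eta(s)&=\bigvee_{j\ge1}\xi_j\exp\{\sigma W_j(s)-\sigma^2/2\},\tag{BR}\\
\eta(s)&=\bigvee_{j\ge1}\xi_j\,c_\nu\max\{W_j(s),0\}^\nu,\tag{T}
\end{align}
where $c_\nu$ makes the margins standard Fr\'echet. Model (BR) is the Brown-Resnick process with semivariogram $\delta(h)=\sigma^2(1-\rho(h))$, also called the geometric Gaussian process. Model (T) is the extremal-$t$ process, and $\nu=1$ gives the Schlather process.

We observe $Y(s)=\mu+\tau\log\eta(s)$. The margins of $Y$ are Gumbel, as in the data analysis of \cite{BK}, and $\mu\in\R$ and $\tau>0$ may be unknown. In both models
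\begin{equation}\label{rep}
Y(s)=\max_{j\ge1}\{u_j+\beta g(W_j(s))\},\qquad u_j=\mu'+\tau\log\xi_j,
\end{equation}
with the following notation.
\begin{itemize}
\item In (BR), $g(x)=x$, $\beta=\tau\sigma$ and $\mu'=\mu-\tau\sigma^2/2$.
\item In (T), $g(x)=\log\max\{x,0\}$, $\beta=\tau\nu$ and $\mu'=\mu+\tau\log c_\nu$.
\item The \emph{storm heights} $u=(u_j)_{j\ge1}$ form a Poisson process with intensity $\tau^{-1}e^{-(x-\mu')/\tau}dx$.
\end{itemize}

The observations are taken on $\Lambda=\prod_{i=1}^d\{1,\ldots,M_i\}$, and $n=|\Lambda|\to\infty$. Each $M_i$ is either fixed or tends to infinity, which includes both sampling schemes of \cite{BK}. We fix a finite set $\calh$ of non-zero lags such that $\Lambda_h=\{s\in\Lambda:s+h\in\Lambda\}$ is eventually non-empty for $h\in\calh$. Then $|\Lambda_h|/n$ has a positive limit. The parameter of interest is
$$\vartheta=\big(\beta,(\rho(h))_{h\in\calh}\big).$$
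If $\tau$ is known, as in the theory of \cite{DKS,BK}, then $\beta$ determines $\sigma$ or $\nu$.

Unless stated otherwise we assume that
\begin{equation}\label{A}
\sum_{h\in\Z^d}|\rho(h)|<\infty\qquad\text{and}\qquad f_0:=\min_{x\in\R^d}\sum_{h\in\Z^d}\rho(h)\cos(h\cdot x)>0 .
\end{equation}
Then all covariance matrices of $W$ have eigenvalues at least $f_0$. Condition \eqref{A} holds for Mat\'ern and powered exponential correlations with any geometric anisotropy. It also holds for $\rho(h)=\exp\{-\sum_iC_i|h_i|^{\alpha_i}\}$, the bounded counterpart of the model in \cite{BK}.

We call $u$ \emph{typical} if it is strictly decreasing and $j\xi_j\to1$. This holds almost surely. We write $\P_u$, $\E_u$ and $\Var_u$ for conditional quantities given a typical $u$. The letters $K$ and $c$ denote positive constants, which may depend on $u$ and change from line to line.

Let $\Phi$ and $\varphi$ be the standard normal distribution function and density, let $\ov\Phi=1-\Phi$, and let $\Phi_r$ be the bivariate standard normal distribution function with correlation $r$. Set
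$$H(y)=\Phi(g^{-1}(y/\beta)),\qquad H_r(x,y)=\Phi_r(g^{-1}(x/\beta),g^{-1}(y/\beta)),$$
and
\begin{equation}\label{prod}
F(y)=\prod_{j\ge1}H(y-u_j),\qquad F_r(x,y)=\prod_{j\ge1}H_r(x-u_j,y-u_j).
\end{equation}
Under $\P_u$ the field $Y$ is stationary, $Y(s)$ has distribution function $F$, and $(Y(s),Y(s+h))$ has distribution function $F_{\rho(h)}$. The maximum of this pair has distribution function $D_h(y)=F_{\rho(h)}(y,y)$.

Since $u_j=\mu'-\tau\log j+o(1)$, the products \eqref{prod} converge locally uniformly with all derivatives and are positive. For every $p$ we have $1-F(y)=O(e^{-py})$ as $y\to\infty$. As $y\to-\infty$ we have $F(y)\le H(0)^{\#\{j:u_j\ge y\}}\le\exp(-ce^{|y|/\tau})$. Hence $Y(s)$ has exponential moments of all orders under $\P_u$.

We write $G_r(x)=\Phi_r(x,x)$ and shall often use Plackett's identity \cite{Pl},
\begin{equation}\label{plackett}
\frac{\partial}{\partial r}G_r(x)=\frac{\exp\{-x^2/(1+r)\}}{2\pi\sqrt{1-r^2}} .
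\end{equation}
The following lemma is a version of the limit theory of Breuer and Major \cite{BM}.

\begin{lemma}\label{lem:clt}
Let $u$ be typical. For $h\in\calh\cup\{0\}$ and a function $G$ with $\E_uG(Y(0),Y(h))^2<\infty$, set $\ov G=|\Lambda_h|^{-1}\sum_{s\in\Lambda_h}G(Y(s),Y(s+h))$.
\begin{enumerate}
\item[(1)] $\Var_u\ov G\le Kn^{-1}\Var_uG(Y(0),Y(h))$, where $K$ does not depend on $G$.
\item[(2)] Under $\P_u$, finitely many variables $\sqrt n(\ov G-\E_u\ov G)$ converge jointly to a centred Gaussian limit. The same holds for square integrable $G$ with values in a separable Hilbert space.
\item[(3)] If the finite sets $A,B\subset\Z^d$ have distance at least $m$, then the $\P_u$-correlation between a function of $(Y(s))_{s\in A}$ and a function of $(Y(s))_{s\in B}$ is at most $f_0^{-1}\sum_{|t|\ge m}|\rho(t)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The maximal correlation between two jointly Gaussian families equals the maximal correlation between their linear combinations (Kolmogorov and Rozanov \cite{KR}). For the families $(W_j(s))_{j\ge1,s\in A}$ and $(W_j(s))_{j\ge1,s\in B}$ it is therefore at most $f_0^{-1}$ times the operator norm of the matrix $(\rho(s-s'))_{s\in A,s'\in B}$. Bounding this norm by row and column sums gives (3). For $A=\{s,s+h\}$ and $B=A+t$ the norm is at most $2|\rho(t)|+|\rho(t+h)|+|\rho(t-h)|$. Summing over $t$ gives (1), even for arbitrary functions of $(W_j(s),W_j(s+h))_{j\ge1}$.

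By this bound it suffices to prove (2) for polynomials in finitely many of these Gaussian variables. The covariances converge, since they are summable over lags and $|\Lambda_h\cap(\Lambda_{h'}+t)|/n$ converges for each $t$. A joint cumulant of such polynomials is a finite sum, over connected diagrams, of products of covariances. We keep the factors along a spanning tree and bound the others by $1$. By \eqref{A}, every cumulant of the sums over $s$ is then $O(n)$, which gives the normal limit. In the Hilbert space case, (1) applied to each coordinate gives tightness.
\end{proof}

We denote by $\wh F$ the empirical distribution function of $Y(s)$, $s\in\Lambda$, and by $\wh D_h$ that of $\max\{Y(s),Y(s+h)\}$, $s\in\Lambda_h$. By Lemma~\ref{lem:clt} they converge to the random functions $F$ and $D_h$.

\section{Pairwise maximum likelihood estimation}\label{s3}

A pairwise score has mean zero, but its average over the grid converges to its conditional mean given $u$. We show that this limit is almost never zero.

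\begin{theorem}[Random limits of pairwise averages]\label{th:nogo}
Let $r_1,\ldots,r_q\in(-1,1)$ be distinct. Let $S_1,\ldots,S_q$ be symmetric continuous functions on $\R^2$, bounded in modulus by $Ke^{K(|x|+|y|)}$. Suppose that $S_1$ has a non-zero increment over some rectangle contained in $\{x<y\}$. Then, in both models,
$$\Psi(u):=\sum_{i=1}^q\int S_i\,dF_{r_i}\ne0\quad\text{almost surely.}$$
\end{theorem}

\begin{proof}
Suppose that $\P(\Psi(u)=0)>0$.

\emph{Step 1: adding storms.} For typical $u$, the map $v\mapsto\Psi(v_1,\ldots,v_k,u_{k+1},\ldots)$ is real analytic on $\R^k$. Indeed, it is the integral of a function of at most exponential growth against Gaussian densities, whose means in (BR), or scales in (T), are analytic in $v$. Given $(u_j)_{j>k}$, the vector $(u_1,\ldots,u_k)$ has a density. Hence there is a typical $u$ for which this map vanishes identically for every $k$.

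Fix such a $u$ and $v_1,\ldots,v_m\in\R$. Replace $u_{k-m+1},\ldots,u_k$ by $v_1,\ldots,v_m$ and let $k\to\infty$. The exponential moments stay bounded, because deleting any $m$ storms leaves a maximum that is stochastically at least as large as after deleting the highest $m$. With $e_v(i,x,y)=H_{r_i}(x-v,y-v)$ we obtain
\begin{equation}\label{poly}
\sum_{i=1}^q\iint S_i\;\partial_x\partial_y\big[F_{r_i}\,P(e_{v_1},\ldots,e_{v_m})\big]\,dx\,dy=0
\end{equation}
for every monomial $P$, since the $v_l$ may be repeated. The terms produced by the product rule are bounded by derivatives of $P$ of order at most two, multiplied by the densities of $F_{r_i}$, $F_{r_i}e_v$ or $F_{r_i}e_ve_{v'}$. By polynomial approximation, \eqref{poly} therefore holds for all $P\in C^2([0,1]^m)$.

\emph{Step 2: the functions $e_v$ separate points.} They are continuous on the compact space $\mathcal X=\{1,\ldots,q\}\times[-\infty,\infty]^2$. Fix $p=(1,x_0,y_0)$ with finite $x_0<y_0$, and suppose that $e_v(i,x,y)=e_v(p)$ for all $v$, where $x\le y$. Since $1-e_v(i,x,y)$ lies between $1-H(x-v)$ and twice this value, letting $v\to-\infty$ gives $x=x_0$. Now let $v\to\infty$. If $y<\infty$, then
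$$\log e_v\sim-\frac{v^2}{\beta^2(1+r_i)}\ \text{ in (BR)},\qquad e_v\to\Phi_{r_i}(0,0)\ \text{ in (T)}.$$
If $y=\infty$, the same holds with $r_i$ replaced by $1$. Hence $y<\infty$ and $i=1$, and strict monotonicity gives $y=y_0$. Moreover, $\partial_xe_v(p)/\partial_ye_v(p)\to\infty$ as $v\to-\infty$. So two of the functions, $e_{v_1}$ and $e_{v_2}$, form a chart on a neighbourhood $O\subset\{x<y\}$ of $p$.

\emph{Step 3: localisation.} By compactness we can add $v_3,\ldots,v_m$ such that $e=(e_{v_1},\ldots,e_{v_m})$ stays away from $e(p)$ outside $O$ and its mirror image. Let $\chi$ be smooth with support sufficiently close to $p$. Then there is a smooth $P$ such that $P\circ e$ equals $\chi/F_{r_1}$ on $O$ and vanishes outside $O$ and its mirror image. By symmetry, \eqref{poly} becomes $2\iint S_1\,\partial_x\partial_y\chi=0$. Since $p$ was arbitrary, $\partial_x\partial_yS_1=0$ on $\{x<y\}$ in the sense of distributions. This contradicts the assumption on $S_1$.
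\end{proof}

Now let $\rho=\rho_\theta$ be continuously differentiable in a parameter $\theta$, whose true value $\theta^\star$ is an interior point. The pairwise log-likelihood is the sum of the unconditional bivariate log-densities of $(Y(s),Y(s+h))$ over $h\in\calh$ and $s\in\Lambda_h$. The remaining parameters may be known, or estimated together with $\theta$.

\begin{corollary}[Inconsistency]\label{cor:pl}
Suppose that the derivatives $\partial\rho_\theta(h)/\partial\theta_1$, $h\in\calh$, at $\theta^\star$ are non-negative and not all zero, as for a range parameter. Then for almost every $u$ there is a neighbourhood of the true parameter which, with $\P_u$-probability tending to $1$, contains no local maximum of the pairwise likelihood.
\end{corollary}

\begin{proof}
Let $S^r$ be the derivative of the bivariate log-density with respect to the correlation $r$. On the Fr\'echet scale this density is $e^{-V}(V_1V_2-V_{12})$, where $V$ is the exponent function and subscripts denote partial derivatives. The explicit formulas for $V$ (see \cite{DPR,Opitz}) show that $S^r$ is symmetric and continuous, and that it satisfies the growth bound of Theorem~\ref{th:nogo} locally uniformly in the parameters.

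Let $x,y\to\infty$ with $z=(y-x)/\tau$ fixed. Then $-V_{12}$ dominates, and $S^r(x,y)$ converges, up to an additive constant, to
$$-\frac{z^2}{4\sigma^2(1-r)^2}\ \text{ in (BR)},\qquad\frac{\nu+2}{2\cosh(z/\nu)-2r}\ \text{ in (T)}.$$
Neither limit is affine in $z>0$. Hence $S^r$ has a non-zero increment over some rectangle in $\{x<y\}$.

Group the lags by their correlation. By Lemma~\ref{lem:clt}, the $\theta_1$-derivative of the pairwise log-likelihood at the true parameter, divided by $n$, converges to a quantity $\Psi(u)$ as in Theorem~\ref{th:nogo}. This limit is almost surely non-zero. Apply Lemma~\ref{lem:clt} also to the oscillation of the scores over a small neighbourhood. By dominated convergence, the derivative stays away from zero throughout such a neighbourhood, with probability tending to $1$.
\end{proof}

\section{Minimum distance estimation}\label{s4}

Throughout this section $\Theta$ is a compact subset of $(0,\infty)\times(-1,1)^{\calh}$ with $\vartheta$ in its interior. Its elements are written $t=(b,(r_h)_{h\in\calh})$.

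\subsection{Brown-Resnick processes with bounded variogram}\label{s41}

In model (BR) we fit the storm heights together with $\vartheta$. For $t\in\Theta$ and a finite non-empty sequence $v=(v_1\ge\cdots\ge v_k)$ set
$$F^{t,v}(y)=\prod_j\Phi\Big(\frac{y-v_j}b\Big),\qquad D_h^{t,v}(y)=\prod_jG_{r_h}\Big(\frac{y-v_j}b\Big).$$

\begin{definition}[Estimate for model (BR)]
With $\|\cdot\|$ denoting the norm of $L^2(\R)$, let
$$Q_n(t,v)=\|\w h F-F^{t,v}\|+\sum_{h\in\calh}\|\wh D_h-D_h^{t,v}\|.$$
Let $(\wh\vartheta,\wh v)$ be a measurable choice at which $Q_n$ is within $1/n$ of its infimum over all $t\in\Theta$ and all finite $v$.
\end{definition}

Yuen and Stoev \cite{YS} use a distance of this kind for independent replicates, without nuisance parameters. Here the number of fitted storms is unrestricted and no penalty is needed. Let $Q(t,v)$ be defined like $Q_n(t,v)$, with $F$ and $D_h$ in place of $\wh F$ and $\wh D_h$.

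\begin{proposition}[Stability]\label{pr:stab}
For almost every $u$ and every $\gamma\in(0,1)$ there are $K,\varepsilon_0>0$ such that $Q(t,v)\le\varepsilon_0$ implies
$$|t-\vartheta|\le K\,Q(t,v)^{1-\gamma}.$$
\end{proposition}

\begin{proof}
It suffices to treat one lag $h$; write $r=\rho(h)$ and $D=D_h$.

\emph{Step 1: complex zeros.} The functions $\Phi$ and $G_r$ are entire. Write $1-\Phi(z)$ and $1-G_r(z)$ as integrals of shifted Gaussian densities over the complement of the negative half-line and of the negative quadrant. Taking moduli under the integrals gives
\begin{equation}\label{cbound}
|1-\Phi(z)|\le e^{(\Im z)^2/2}\,\ov\Phi(\Re z),\qquad |1-G_r(z)|\le2e^{(\Im z)^2/(1+r)}\,\ov\Phi(\Re z).
\end{equation}
Both functions thus have order at most two. If one of them had no zero, Hadamard's theorem would make it the exponential of a polynomial, which is impossible for a distribution function. They are positive on $\R$, so there are $z_0$ and $w_0$ in the open upper half-plane with $\Phi(z_0)=G_r(w_0)=0$. Set
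$$\zeta=u_1+\beta z_0,\qquad\zeta'=u_1+\beta w_0 .$$
By \eqref{cbound} the products $F$ and $D$ are entire, and $F(\zeta)=D(\zeta')=0$. The zeros of $\Phi$ and $G_r$ are countable, and $u_1-u_j$ has a density for $j\ge2$. Hence, almost surely, only the first factor of $F$ vanishes at $\zeta$, and only the first factor of $D$ vanishes at $\zeta'$. We fix a typical $u$ with this property.

Consider any sequence $(b_i,r_i,v^i)$ along which the distances $\varepsilon_i=\|F^i-F\|+\|D^i-D\|$ of the associated functions tend to zero. It is enough to show that $|b_i-\beta|+|r_i-r|=O(\varepsilon_i^{1-\gamma})$.

\emph{Step 2: compactness.} By monotonicity, $F^i\to F$ and $D^i\to D$ pointwise on $\R$. Hence, for every real $y$,
\begin{equation}\label{sums}
\sup_i\sum_j\ov\Phi\big((y-v^i_j)/b_i\big)\le\sup_i\{-\log F^i(y)\}<\infty .
\end{equation}
By \eqref{cbound}, the $F^i$ and $D^i$ are uniformly bounded on compact subsets of $\mathbb C$. Also, $v_1^i$ is bounded above, and for each $A$ the number of $v_j^i\ge-A$ is bounded.

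We have $\ov\Phi((x+1)/b)/\ov\Phi(x/b)\to0$ as $x\to\infty$, uniformly for $b$ in compact subsets of $(0,\infty)$. Comparing with \eqref{sums} at $y-1$, we see that the terms with $v^i_j<-A$ contribute uniformly little to the sum at $y$ when $A$ is large.

Pad each $v^i$ with entries $-\infty$. Pass to a subsequence along which $b_i\to b'$, $r_i\to r'$ and $v^i_j\to v'_j\in[-\infty,\infty)$ for all $j$. By the preceding bounds the products converge on $\mathbb C$ to those formed with $(b',r',v')$, and so do the products over $j\ge2$.

\emph{Step 3: identification of the limit.} Let $k$ be the multiplicity of $v'_1$ in $v'$. By dominated convergence, as $y\to\infty$,
$$\ov\Phi((y-u_1)/\beta)\sim1-F(y)\sim k\,\ov\Phi((y-v_1')/b').$$
This forces $b'=\beta$, $v_1'=u_1$ and $k=1$. Cancelling the common factor and repeating the argument gives $v'=u$. Then $r'=r$, since $G_r$ is strictly increasing in $r$ by \eqref{plackett}. So the whole sequence converges to $(\beta,r,u)$.

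\emph{Step 4: continuation to the zeros.} Let $\omega$ be harmonic measure at $\zeta$ for the half-disc $\{|z|<R,\ \Im z>0\}$. Choose $R$ so large that $a:=\omega([-R,R])\ge1-\gamma$. On $[-R,R]$ the density of $\omega$ is at most the Poisson kernel of the half-plane, and hence at most $1/(\pi\Im\zeta)$. The function $\log|F^i-F|$ is subharmonic and uniformly bounded above on the half-disc. By Jensen's inequality,
$$\log|F^i(\zeta)-F(\zeta)|\le K+\int_{-R}^R\log|F^i-F|\,d\omega\le K+\frac a2\log\frac{\varepsilon_i^2}{a\pi\Im\zeta}.$$
Thus $F^i(\zeta)=O(\varepsilon_i^{1-\gamma})$. In the same way, $D^i(\zeta')=O(\varepsilon_i^{1-\gamma})$.

\emph{Step 5: reading off the parameters.} At these two points the products over $j\ge2$ have non-zero limits. Therefore
\begin{equation}\label{first}
\Phi\Big(\frac{\zeta-v_1^i}{b_i}\Big)=O(\varepsilon_i^{1-\gamma}),\qquad G_{r_i}\Big(\frac{\zeta'-v_1^i}{b_i}\Big)=O(\varepsilon_i^{1-\gamma}).
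\end{equation}
Since $\Phi'(z_0)=\varphi(z_0)\ne0$, the first relation gives
$$(u_1-v_1^i)+(\beta-b_i)z_0=O(\varepsilon_i^{1-\gamma}).$$
As $z_0$ is not real, both $b_i-\beta$ and $v_1^i-u_1$ are $O(\varepsilon_i^{1-\gamma})$. The second relation in \eqref{first} now gives $G_{r_i}(w_0)-G_r(w_0)=O(\varepsilon_i^{1-\gamma})$. Identity \eqref{plackett} extends to complex arguments, and its right-hand side never vanishes. Hence $r_i-r=O(\varepsilon_i^{1-\gamma})$.
\end{proof}

\begin{theorem}[Almost parametric rate in model (BR)]\label{th:BR}
For every $\gamma>0$,
$$n^{1/2-\gamma}(\wh\vartheta-\vartheta)\to0$$
in $\P_u$-probability for almost every $u$, and hence in probability.
\end{theorem}

\begin{proof}
Let $e_n=\|\wh F-F\|+\sum_h\|\wh D_h-D_h\|$. By Lemma~\ref{lem:clt}(1), $\E_u\|\wh F-F\|^2\le Kn^{-1}\int F(1-F)\,dy$, and similarly for $D_h$. Thus $e_n=O_{\P_u}(n^{-1/2})$. By dominated convergence, $Q(\vartheta,(u_1,\ldots,u_k))\to0$ as $k\to\infty$, so that $\inf Q_n\le e_n$. Consequently $Q(\wh\vartheta,\wh v)\le2e_n+1/n$, and Proposition~\ref{pr:stab} applies.
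\end{proof}

The same argument shows that the set $\{t:\inf_vQ_n(t,v)\le n^{-1/2}\log n\}$ contains $\vartheta$ and has diameter at most $n^{-1/2+\gamma}$, with probability tending to $1$.

\subsection{Schlather and extremal-$t$ processes}\label{s42}

In model (T) we shall express $\log D_h$ as a linear transform of $\log F$ that does not involve $u$. Functions on $(0,\infty)$ are extended by zero, and $*$ denotes convolution. We write $\mathcal Lk(z)=\int e^{-zv}k(v)\,dv$ and $\|k\|_\omega=\int e^{-\omega v}|k(v)|\,dv$. Set
$$\lambda_r=\frac2{1+r},\qquad p(\lambda)=\frac{1_{(1,\infty)}(\lambda)}{2\pi\lambda\sqrt{\lambda-1}},\qquad p_r=2p-p1_{(\lambda_r,\infty)} .$$
Integrate \eqref{plackett} from $-1$ to $r$ and change the variable to $\lambda_r$. This shows that two standard normal variables with correlation $r$ both exceed $x\ge0$ with probability $\int_{\lambda_r}^\infty e^{-\lambda x^2/2}p(\lambda)\,d\lambda$. The case $r=1$ is Craig's formula \cite{Craig} for $\ov\Phi(x)$, and the case $r=0$ gives $\ov\Phi(x)^2$. Hence
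\begin{equation}\label{craig}
\ov\Phi(x)=\mathcal Lp(x^2/2),\qquad1-G_r(x)=\mathcal Lp_r(x^2/2),\qquad p*p=p1_{(2,\infty)} .
\end{equation}
In particular, $\int p=1/2$ and $\int p_r<1$. Expanding the logarithms, we obtain
\begin{equation}\label{logs}
-\log\Phi(x)=\int_0^\infty e^{-e^vx^2/2}\,m(v)\,dv,\qquad-\log G_r(x)=\int_0^\infty e^{-e^vx^2/2}\,m_r(v)\,dv,
\end{equation}
where $m(v)=e^v\sum_{i\ge1}p^{*i}(e^v)/i$ and $m_r(v)=e^v\sum_{i\ge1}p_r^{*i}(e^v)/i$. Finally, for $v>0$ let
$$a(v)=\frac2{\sqrt{1-e^{-v}}},\qquad\tilde a(v)=e^vp(e^v)=\frac1{2\pi\sqrt{e^v-1}},$$
and put $v_r=\log\lambda_r$, so that $v_0=\log2$. Two beta integrals give $\mathcal La(z)\,\mathcal L\tilde a(z)=1/z$, that is,
\begin{equation}\label{sonine}
a*\tilde a=1_{(0,\infty)} .
\end{equation}

\begin{lemma}\label{lem:kernel}
There are $\omega>0$ and functions $k_r$, $r\in(-1,1)$, which depend continuously on $r$ in the norm $\|\cdot\|_\omega$, such that
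$$2m-m_r=m*k_r .$$
Moreover, $k_0=0$. For $r\ne0$ the function
\begin{equation}\label{sing}
k_r(v)-\tilde a(v_r)\,a(v-v_r)+\tilde a(v_0)\,a(v-v_0)
\end{equation}
is bounded on some interval $(0,v^*)$ with $v^*>v_0$.
\end{lemma}

\begin{proof}
Let $q=m-\tilde a$ and $q_r=2m-m_r$. The functions $p1_{(\lambda_r,\infty)}$ have bounded variation on $\R$. By \eqref{craig}, so do $p*p$ and $p_r*p_r$. Each further convolution with $p$ or $p_r$ multiplies the total variation by at most $1/2$ or $\int p_r<1$. Hence the derivatives $dq$ and $dq_r$ are measures with
$$\int e^{-2v}|dq|<\infty,\qquad\int e^{-2v}|dq_r|\le K\quad\text{locally uniformly in }r.$$
Let $\kappa=a*dq$, choose $\omega\ge2$ with $\|\kappa\|_\omega<1$, and define
\begin{equation}\label{kernel}
k_r=\sum_{i\ge0}(-\kappa)^{*i}*a*dq_r .
\end{equation}
By \eqref{sonine}, $1+\mathcal L\kappa(z)=z\,\mathcal La(z)\,\mathcal Lm(z)$. Thus $\mathcal Lk_r=\mathcal Lq_r/\mathcal Lm$, as required. Since $G_0=\Phi^2$, we have $q_0=0$ and $k_0=0$.

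The map $r\mapsto q_r$ is continuous in $L^1$. If $a$ is replaced by a smooth compactly supported function $a_1$, then $a_1*dq_r=a_1'*q_r$ is continuous in $r$. Approximating $a$ by such functions in $\|\cdot\|_\omega$ gives the continuity of $k_r$.

For $v<\log\min\{3,1+\lambda_r\}$ only the first two convolution powers contribute to $q_r$, and \eqref{craig} gives
$$q_r(v)=\tilde a(v)\big(1_{(v_r,\infty)}(v)-1_{(v_0,\infty)}(v)\big).$$
On this interval $dq_r$ consists of the jumps at $v_r$ and $v_0$ and a bounded density. Since $\kappa$ vanishes on $(0,v_0)$, the terms with $i\ge1$ in \eqref{kernel} vanish for $v<v_0+\min\{v_0,v_r\}$. This proves the last assertion.
\end{proof}

For $b>0$ and $r\in(-1,1)$ define the operator
$$R_{b,r}\psi(y)=2\psi(y)-\int_0^\infty\psi(y+bv/2)\,k_r(v)\,dv .$$
It uses only values of $\psi$ to the right of $y$. This is important, since $\log F$ cannot be estimated accurately far in the lower tail. Let $L=-\log F$.

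\begin{proposition}[Elimination of the storm heights]\label{pr:id}
In model (T), for every typical $u$, every $r\in(-1,1)$ and every $y\in\R$,
$$-\log F_r(y,y)=R_{\beta,r}L(y).$$
\end{proposition}

\begin{proof}
Set $E(y)=\sum_j\exp\{-\frac12e^{2(y-u_j)/\beta}\}$. By \eqref{prod} and \eqref{logs},
\begin{equation}\label{E}
L(y)=\int E(y+\beta v/2)\,m(v)\,dv,\qquad-\log F_r(y,y)=\int E(y+\beta v/2)\,m_r(v)\,dv .
\end{equation}
Now insert $m_r=2m-m*k_r$. Fubini's theorem applies because $L$ decays faster than every exponential.
\end{proof}

\begin{definition}[Estimate for model (T)]
Fix an interval $J=[y_0,y_1]$ with $y_0<y_1$. Let $\wh L=-\log\wh F$ and $\wh L_h=-\log\wh D_h$. The estimate $\wh\vartheta$ is a measurable minimiser over $t\in\Theta$ of
$$\sum_{h\in\calh}\int_J\big(\wh L_h(y)-R_{b,r_h}\wh L(y)\big)^2\,dy .$$
It is defined arbitrarily if one of the empirical distribution functions vanishes at $y_0$.
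\end{definition}

The corresponding limit is $Z(t)=(-\log D_h-R_{b,r_h}L)_{h\in\calh}\in L^2(J)^{\calh}$. By Proposition~\ref{pr:id}, $Z(\vartheta)=0$.

\begin{lemma}\label{lem:ident}
Let $u$ be typical, and suppose that $\rho(h)\ne0$ for some $h\in\calh$. Then $Z$ vanishes only at $\vartheta$, and it is differentiable at $\vartheta$ with an injective derivative $\dot Z$.
\end{lemma}

\begin{proof}
The function $E$ is holomorphic for $|\Im y|<\pi\beta/6$, and there $|E(y)|\le E(\Re y-\frac\beta2\log2)$. Hence $L$, $R_{b,r}L$ and the derivatives used below are real analytic in $y$, and linear relations between them extend from $J$ to $\R$. For large real $z$, the integral $E^\sharp(z)=\int_\R e^{zy}E(y)\,dy$ is finite and positive, because $\sum_je^{zu_j}<\infty$. By \eqref{E},
\begin{equation}\label{transf}
\int_\R e^{zy}R_{b,r}L(y)\,dy=E^\sharp(z)\,\mathcal Lm(\beta z/2)\,\big(2-\mathcal Lk_r(bz/2)\big).
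\end{equation}
Fix a lag $h$ with $r:=\rho(h)\ne0$.

Suppose that $Z(t)=0$. By \eqref{transf} and uniqueness of Laplace transforms,
$$b^{-1}k_{r_h}(v/b)=\beta^{-1}k_r(v/\beta)\quad\text{for almost all }v.$$
In particular, $r_h\ne0$. By \eqref{sing}, each of $k_r$ and $k_{r_h}$ is essentially bounded below on $(0,v)$ if and only if $v\le v_0$. Hence $b=\beta$. By Proposition~\ref{pr:id} and \eqref{plackett}, $R_{\beta,r'}L$ is strictly decreasing in $r'$. It follows that $t=\vartheta$.

The partial derivative
$$\partial_bR_{b,r}L(y)=-\frac12\int L'(y+bv/2)\,v\,k_r(v)\,dv$$
is jointly continuous in $(b,r)$. At $b=\beta$, Proposition~\ref{pr:id} gives
$$\partial_rR_{\beta,r}L(y)=-\int E(y+\beta v/2)\,\Pi_r(dv)<0,$$
where the finite measure $\Pi_r$ is determined by $\int e^{-e^vx^2/2}\,\Pi_r(dv)=\partial_rG_r(x)/G_r(x)$. So $Z$ is differentiable at $\vartheta$. Expand $1/G_r$ as a geometric series and use \eqref{plackett} and \eqref{craig}. This shows that $\Pi_r$ consists of an atom at $v_r$ and a measure on $[\log(1+\lambda_r),\infty)$. For $r\ne0$ it therefore has no mass near $v_0$.

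Suppose that $c_1\partial_bR_{\beta,r}L+c_2\partial_rR_{\beta,r}L=0$ on $J$. Taking transforms as in \eqref{transf} and inverting them gives
\begin{equation}\label{jump}
c_1\,(\tilde k*m)(v)=c_2\,\beta\,\Pi_r([0,v])\quad\text{for almost all }v,\qquad\text{where }\tilde k(v)=vk_r(v).
\end{equation}
By \eqref{sing}, on $(0,v^*)$ the function $\tilde k$ equals
$$v_r\tilde a(v_r)\,a(\cdot-v_r)-v_0\tilde a(v_0)\,a(\cdot-v_0)$$
plus a bounded function, and $m$ equals $\tilde a$ plus a bounded function. The convolution of a bounded and an integrable function is continuous. By \eqref{sonine}, $\tilde k*m$ thus has a jump of size $-v_0\tilde a(v_0)\ne0$ at $v_0$. The right-hand side of \eqref{jump} is constant near $v_0$, so $c_1=0$. Since the derivative with respect to the correlation is non-zero at every lag, $\dot Z$ is injective.
\end{proof}

\begin{theorem}[Asymptotic mixed normality in model (T)]\label{th:T}
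Suppose that $\rho(h)\ne0$ for some $h\in\calh$. For every typical $u$ there is a covariance matrix $\Sigma(u)$ such that, under $\P_u$,
$$\sqrt n(\wh\vartheta-\vartheta)\std\mathcal N(0,\Sigma(u)).$$
The unconditional limit law is the corresponding mixture. If $\beta$ is known and $b$ is fixed at $\beta$, the condition on $\rho$ can be dropped.
\end{theorem}

\begin{proof}
We follow the usual scheme for minimum distance estimates (cf.\ Pakes and Pollard \cite{PP}). Let $b_0$ be the smallest value of $b$ in $\Theta$, and let $\mathbb H$ be the $L^2$-space on $[y_0,\infty)$ with weight $e^{4\omega y/b_0}$. For $\psi\in\mathbb H$ and $b\ge b_0$,
$$\|\psi(\cdot+bv/2)\|_{L^2(J)}\le Ke^{-\omega v}\|\psi\|_{\mathbb H}.$$
By Lemma~\ref{lem:kernel} and continuity of translations, the operators $R_{b,r}:\mathbb H\to L^2(J)$ are uniformly bounded on $\Theta$ and strongly continuous in $(b,r)$.

The function $y\mapsto1\{Y(s)>y\}$ is a square integrable element of $\mathbb H$ under $\P_u$, and the same is true for the pair maxima. By Lemma~\ref{lem:clt}(2), $\sqrt n(\wh F-F)$ and $\sqrt n(\wh D_h-D_h)$ converge jointly in $\mathbb H$ to Gaussian limits. By monotonicity, $\wh F\to F$ uniformly in probability. Hence
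$$\wh L-L=-\frac{\wh F-F}F\,(1+o_{\P_u}(1))\quad\text{uniformly on }[y_0,\infty),$$
and likewise for $\wh L_h$. Thus $\Delta_n=\sqrt n\big(\wh L-L,(\wh L_h+\log D_h)_{h\in\calh}\big)$ has a centred Gaussian limit.

The estimate minimises the norm of $Z(t)+n^{-1/2}A_t\Delta_n$, where the linear operators $A_t$ are uniformly bounded and strongly continuous in $t$. By Lemma~\ref{lem:ident} and compactness, $\|Z(t)\|\ge c|t-\vartheta|$ on $\Theta$. Comparing the criterion at $\wh\vartheta$ and at $\vartheta$ gives $\wh\vartheta-\vartheta=O_{\P_u}(n^{-1/2})$. Since $(\Delta_n)$ is tight,
$$\sqrt n\,Z(\vartheta+x/\sqrt n)+A_{\vartheta+x/\sqrt n}\Delta_n=\dot Zx+A_\vartheta\Delta_n+o_{\P_u}(1)$$
uniformly for bounded $x$. Minimising the strictly convex quadratic approximation gives
$$\sqrt n(\wh\vartheta-\vartheta)=-(\dot Z^*\dot Z)^{-1}\dot Z^*A_\vartheta\Delta_n+o_{\P_u}(1).$$
For known $\beta$, the conclusions of Lemma~\ref{lem:ident} follow from $\partial_rR_{\beta,r}L<0$ alone.
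\end{proof}

\begin{remark}
(a) Suppose that $\rho=\rho_\theta$, where $\theta\mapsto(\rho_\theta(h))_{h\in\calh}$ is a smooth injective immersion of a compact set with $\theta^\star$ in its interior. Then a least squares fit to the estimated correlations inherits the conclusions of Theorems~\ref{th:BR} and~\ref{th:T}. For $\rho(h)=\exp\{-\sum_iC_i|h_i|^{\alpha_i}\}$, lags $1$ and $2$ along each axis suffice.

(b) Proposition~\ref{pr:stab} and Lemma~\ref{lem:ident} do not use \eqref{A}. If only $\rho(h)\to0$ as $|h|\to\infty$, the proof of Lemma~\ref{lem:clt}(1) still works, with $1-|\rho(h)|$ in place of $f_0$ for pairs, and gives a factor $o(1)$ in place of $K/n$. Both estimates therefore remain consistent under long memory.
\end{remark}

\section{Lower bounds}\label{s5}

\begin{theorem}[Indistinguishable parameters]\label{th:low}
Let $\gamma>0$. The total variation distance between the original and the perturbed law of $(Y(s))_{s\in\Lambda}$ tends to zero in each of the following cases.
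\begin{enumerate}
\item[(1)] In either model, $\rho$ is replaced by a correlation function $\rho_n$ with $\sum_h|\rho_n(h)-\rho(h)|=O(n^{-1/2-\gamma})$.
\item[(2)] In either model, $(\mu,\tau)$ is changed by $O(n^{-\gamma})$, while $\beta$ and $\rho$ are kept fixed.
\item[(3)] In model (BR) with $\rho(h)=0$ for all $h\ne0$, the parameter $\sigma$ is replaced by $\sigma+x/\sqrt n$ for any fixed $x\in\R$, while $\mu$ and $\tau$ are kept fixed.
\end{enumerate}
\end{theorem}

\begin{proof}
We first show that only few storms are visible. Let $l=c\log n$ for a small $c>0$. Suppose that a storm with $u_j\le-l$ attains the maximum \eqref{rep} at $s$. Then either $Y(s)\le-l/2$, or this storm exceeds $-l/2$ at $s$. The first event has probability $\exp\{-e^{(\mu+l/2)/\tau}\}$. By Markov's inequality, for every $p>1/\tau$ the second has probability at most
$$K\int_{-\infty}^{-l}e^{-x/\tau}e^{p(x+l/2)}\,dx\le Ke^{l/\tau-pl/2}.$$
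For large $p$ both bounds are $o(1/n)$, locally uniformly in the parameters. We may therefore discard all storms with $u_j\le-l$. The expected number of the remaining storms is $O(n^{c/\tau})$.

(1) By \eqref{A}, the Kullback-Leibler divergence between the two laws of $(W(s))_{s\in\Lambda}$ is at most a constant times the squared Frobenius distance of the covariance matrices. This is $O(n^{-2\gamma})$. For all remaining storms together the divergence is $O(n^{c/\tau-2\gamma})$, which tends to zero for small $c$.

(2) Only the law of $u$ changes, through a change of $(\mu',\tau)$ by $O(n^{-\gamma})$. The squared Hellinger distance between two Poisson processes is at most that between their intensities. On $(-l,\infty)$ the latter is $O(n^{c/\tau-2\gamma}\log^2n)$, which again tends to zero.

(3) By the proof of (2) we may ignore the change in $\mu'$. So the law of $u$ is fixed, and $\beta$ is replaced by $\beta+x_n$ with $x_n=\tau x/\sqrt n$. Given $u$, the observations are independent with distribution function $F=F_{\beta,u}$ and density
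\begin{equation}\label{dens}
f(y)=\frac{F(y)}\beta\sum_j\ell\Big(\frac{y-u_j}\beta\Big),\qquad\ell=\varphi/\Phi .
\end{equation}
For a finitely supported sequence $\alpha$, consider the family $F_{\beta+t,\,u+t\alpha}$ for small $|t|$. By \eqref{dens} its score is bounded by $Ke^{K|y|}$, so its Fisher information $I_\alpha(t)$ is continuous in $t$.

Fix $\varepsilon>0$. By Lemma~\ref{lem:dense} in the appendix, the score for $\beta$ can be approximated in $L^2(F)$ by linear combinations of the scores for the heights. Hence for every typical $u$ there is a finitely supported rational sequence $\alpha(u)$ with $I_{\alpha(u)}(0)<\varepsilon^2$. We take the first one in a fixed enumeration, and set $u^n=u+x_n\alpha(u)$. The Hellinger distance between $F_{\beta,u}$ and $F_{\beta+x_n,u^n}$ is at most $\frac12|\int_0^{x_n}I_{\alpha(u)}(t)^{1/2}dt|$. Therefore
\begin{equation}\label{tv}
\limsup_{n\to\infty}d_{\rm TV}\big(F_{\beta,u}^{\otimes n},F_{\beta+x_n,u^n}^{\otimes n}\big)\le\tau|x|\varepsilon .
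\end{equation}

The law of $u^n$ converges in total variation to that of $u$. Indeed, on each of the countably many events $\{\alpha(u)=\alpha\}$ we translate finitely many coordinates. These have a density given the others, and translation is continuous in $L^1$. Integrating \eqref{tv} over $u$ and letting $\varepsilon\to0$ completes the proof.
\end{proof}

These statements also exclude pointwise rates. Suppose that, in a one-parameter family, the laws at $t$ and $t+xa_n$ merge in total variation for all $t$ and $x$, where $a_n\to0$. If an estimate had error $O_{\P}(a_n)$ at every $t$ in an interval, there would be a constant $K$ and a set $B$ of positive length on which, for all large $n$, the error is at most $Ka_n$ with probability at least $3/4$. The length of $B\cap(B-3Ka_n)$ tends to that of $B$. For $t$ in this set the laws at $t$ and $t+3Ka_n$ have distance at least $1/2$, which contradicts dominated convergence.

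Thus (1) shows that the exponent $1/2$ in Theorems~\ref{th:BR} and~\ref{th:T} is optimal. Part (3) shows that Theorem~\ref{th:BR} cannot be improved to $\sqrt n$-consistency by any estimate, even with known margins. By (2), neither $\mu$ nor $\tau$ can be estimated at a polynomial rate. When $\tau$ is unknown, the same holds for $\sigma$ and $\nu$.

\begin{remark}
We do not know whether $\sqrt n$-consistency in model (BR) is also impossible when $W$ has non-zero correlations. Nor do we claim that $\Sigma(u)$ in Theorem~\ref{th:T} is the smallest possible covariance matrix.
\end{remark}

\section{Test for spatial isotropy}\label{s6}

The limit variances above are random. Subsampling (Politis et al.\ \cite{PRW}), which is used in \cite{BK} under mixing, adapts to this automatically, because all subsamples share the same storm heights.

Let $B$ be a box whose $i$th side equals $M_i$ if $M_i$ is fixed. Its other sides tend to infinity and are $o(M_i)$. For a statistic $T_\Lambda$, let $T_{B+s}$ denote the same statistic computed from a translate $B+s\subset\Lambda$.

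\begin{proposition}[Subsampling]\label{pr:sub}
Let $u$ be typical, and suppose that $\sqrt n(T_\Lambda-t(u))\std\mathcal N(0,\Sigma(u))$ under $\P_u$ along all sequences of boxes with the given fixed sides. Then the empirical distribution of $|B|^{1/2}(T_{B+s}-T_\Lambda)$ over all translates converges weakly to $\mathcal N(0,\Sigma(u))$, in $\P_u$-probability.
\end{proposition}

\begin{proof}
Since $|B|=o(n)$, we may centre at $t(u)$. The empirical mean of a bounded Lipschitz function then has the right limiting expectation, by stationarity under $\P_u$. For each $m$, the proportion of pairs of translates within distance $m$ tends to zero. By Lemma~\ref{lem:clt}(3), the variance of the empirical mean tends to zero.
\end{proof}

In model (T) this gives asymptotically exact confidence intervals for every component of $\vartheta$ with positive limit variance.

A test for isotropy is available at rate $\sqrt n$ in both models. Let $h,h'\in\calh$ be spatial lags of equal length with $h\ne\pm h'$. We test
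$$H_0:\{\rho(h)=\rho(h')\}\qquad\text{versus}\qquad H_1:\{\rho(h)\ne\rho(h')\}.$$
Fix $y\in\R$ and $\alpha\in(0,1)$, and set $T_\Lambda=\wh D_h(y)-\wh D_{h'}(y)$. Let $c_n$ be the empirical $(1-\alpha)$-quantile of the values $|B|^{1/2}|T_{B+s}-T_\Lambda|$.

\begin{theorem}[Level and consistency]\label{th:iso}
In both models, $\P(\sqrt n|T_\Lambda|>c_n)$ tends to $\alpha$ under $H_0$ and to $1$ under $H_1$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:clt}, Proposition~\ref{pr:sub} applies with $t(u)=D_h(y)-D_{h'}(y)$. By \eqref{plackett}, $t(u)=0$ if and only if $H_0$ holds. Under $H_1$, therefore, $\sqrt n|T_\Lambda|\to\infty$ while $c_n$ stays bounded in probability.

Under $H_0$ it remains to show that $\Sigma(u)>0$. Project $T_\Lambda$ on the second Wiener chaos of $W_1$. The projection is a centred quadratic form with a symmetric matrix $A$. With $x_j=g^{-1}((y-u_j)/\beta)$ and $r=\rho(h)$, Gaussian integration by parts gives
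$$A_{s,s+h}=\frac{C}{2|\Lambda_h|}\quad(s\in\Lambda_h),\qquad C=\partial_rG_r(x_1)\prod_{j\ge2}G_r(x_j)>0 .$$
By \eqref{A}, the variance of the quadratic form is at least $2f_0^2\sum_{s,s'}A_{s,s'}^2\ge f_0^2C^2/n$. Hence the conditional level tends to $\alpha$ for every typical $u$, and integration over $u$ gives the result.
\end{proof}

\appendix
\section{An auxiliary lemma}

\begin{lemma}\label{lem:dense}
Consider model (BR) with a typical $u$, and let $f$ be the density \eqref{dens}. The scores $\partial\log f/\partial u_j$, $j\ge1$, span a dense subspace of the centred functions in $L^2(F)$.
\end{lemma}

\begin{proof}
After rescaling we may assume that $\beta=1$. Let $S\in L^2(F)$ be orthogonal to all these scores. We show that $S$ is constant. For smooth $k$ set
$$T(k)=\int S\,(Fk)'\,dy .$$
Let $w(y)=e^{2y^2/3}$ for $y\ge0$ and $w(y)=\exp(-e^{c|y|})$ for $y<0$. For small $c$, formula \eqref{dens} and the lower tail bound for $F$ give $f\le Kw$ and $F^2/f\le F/\ell(\cdot-u_1)\le Kw$. By the Cauchy-Schwarz inequality,
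\begin{equation}\label{Tbound}
|T(k)|^2\le K\int(|k|^2+|k'|^2)\,w\,dy .
\end{equation}

Uniformly in horizontal strips, $\Phi(z)\to1$ as $\Re z\to\infty$ and $\Phi(z)\sim-\varphi(z)/z$ as $\Re z\to-\infty$. Hence $\ell=\varphi/\Phi$ is holomorphic in some strip $|\Im z|\le2c_0$, and there
$$|\ell(z)|+|\ell'(z)|\le K(1+|z|)^2\exp\{-(\Re z)_+^2/2\}.$$
By \eqref{Tbound}, the function $A(v)=T(\ell(\cdot-v))$ is holomorphic and bounded on the half-strip $\Re v\le0$, $|\Im v|\le2c_0$. Since $\partial F/\partial u_j=-F\ell(\cdot-u_j)$, the orthogonality means that $A(u_j)=0$ for all $j$. The number $N(v)$ of heights within distance $c_0$ of a real point $v$ grows exponentially as $v\to-\infty$. Jensen's formula on the disc of radius $2c_0$ around $v$ gives
\begin{equation}\label{Asmall}
|A(v)|\le K\,2^{-N(v)},\qquad v\le-2c_0 .
\end{equation}

On the real line, $\ell-\varphi=\varphi\ov\Phi/\Phi$ and its derivative are bounded by $K(1+|x|)^2e^{-x_+^2}$. Splitting the integral in \eqref{Tbound} at $y=v/8$, we find that $T((\ell-\varphi)(\cdot-v))=O(e^{-3v^2/4})$ as $v\to-\infty$. Together with \eqref{Asmall}, this shows that the entire function
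$$B(v)=T\big(y\mapsto e^{vy-y^2/2}\big)=\sqrt{2\pi}\,e^{v^2/2}\,T(\varphi(\cdot-v))$$
is $O(e^{-v^2/4})$ on the negative real axis. For $\Re v\le0$, inequality \eqref{Tbound} also gives
$$|B(v)|\le K(1+|v|)\exp\{K|\Re v|\log(2+|v|)\}.$$

For $p>0$ consider $B(v)e^{-pv}/(1-v)$. It is bounded on the negative real axis, and on the imaginary axis it is bounded by a constant independent of $p$. Its order of growth in the left half-plane is less than two. By the Phragm\'en-Lindel\"of theorem it is bounded in both left quadrants. A second application shows that it is bounded throughout the half-plane by the constant for the imaginary axis. Letting $p\to\infty$ gives $B\equiv0$.

Finally, let $\psi(y)=F(y)e^{-y^2/2}$. The functions $S\psi$ and $S\psi'$ are integrable. On the imaginary axis, $B$ is the Fourier transform of the distribution $S\psi'-(S\psi)'=-\psi S'$. Since $\psi$ is smooth and positive, $S'=0$, and $S$ is constant.
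\end{proof}

\end{document}
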